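\documentclass[10pt,a4paper]{article}
\usepackage[top=70pt,bottom=90pt,left=64pt,right=64pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Splitting Equivariant Homotopy One Orbit at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} We give a short proof of Liu's theorem that the $RO(G)$-graded homotopy of a $G$-spectrum is a limit of homotopy groups for subquotients of prime power order. Locally at a prime, the transfer of one well-chosen orbit both splits off a summand of the spectrum and computes its homotopy. The proof uses no Burnside ring idempotents, no homology of universal spaces and no spectral sequences.
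\medskip

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The coefficients of an $RO(G)$-graded cohomology theory, even an ordinary one in the sense of Lewis, May and McClure \cite{LMM}, are difficult to determine, and most of the known calculations concern small $p$-groups. One would like to use them for other groups.

\begin{question}
Let $X$ be a $G$-spectrum and $V$ a virtual $G$-representation. Can
$$\pi_V^G(X):=[S^V,X]^G$$
be recovered from homotopy groups in which the acting group has prime power order?
\end{question}

Liu answered this in \cite{Liu}, following his work on dihedral groups in \cite{Liu0}, and applied the answer to $H\underline{\Z}$ for $G=D_{2p}$ and $A_5$. Our purpose is to give a simpler proof of his result.

\begin{theorem} \label{main}
(\textbf{Main Theorem}, \cite[Theorem 1.2]{Liu}) Suppose that $|G|$ has at least two prime factors. For every $G$-spectrum $X$ and virtual $G$-representation $V$, the group $\pi_V^G(X)$ is the limit of a finite diagram of the following kind. Each object is a localization of
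$$\pi_{V|_H}^H(X)\qquad\text{or}\qquad\pi_{(V|_L)^K}^{L/K}(\Phi^KX),$$
where $H\subsetneq G$, $K\lhd L\subset G$, and $|H|$ and $|L/K|$ are prime powers (possibly $1$). Each arrow is a restriction, a conjugation or a localization.
\end{theorem}

The diagram is written out in Theorems \ref{local} and \ref{integral}. The first of these includes Liu's detailed version \cite[Theorem 4.6]{Liu}, with the same primes inverted.
\medskip

Decompositions of this kind are traditionally obtained from idempotents in the Burnside ring $A(G)$. Write $O^pH$ for the subgroup of $H$ generated by its elements of order prime to $p$.

\begin{theorem} \label{dress}
\cite{Dr1} The primitive idempotents $e_K$ of $A(G)_{(p)}$ are indexed by the conjugacy classes of subgroups $K$ with $O^pK=K$. The $H$-fixed point count of $e_K$ is $1$ if $O^pH$ is conjugate to $K$, and is $0$ otherwise.
\end{theorem}

These idempotents split every $p$-local $G$-spectrum; see \cite{Boh} for a recent account. Araki \cite{Ara} related the summand for $K$ to the normalizer and the Weyl group of $K$, and Dress's induction theory \cite{Dr2} then reduces it to $p$-groups. This theory is developed in \cite[Chapter V]{LMS}, and May and McClure \cite{MM} made a related reduction for the Segal conjecture. Theorem \ref{main} can be assembled from these results. The case where $|G|$ is inverted is treated in \cite[Appendix A]{GM} (rationally) and in \cite{Wim}.

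Liu's proof also builds idempotents, by a congruence argument in $A(G)$. To turn them into splittings and limit formulas, he calculates the Bredon homology of universal spaces and applies K\"unneth and universal coefficient spectral sequences. He then iterates the splitting over the subgroups of $G$.
\bigskip

We use none of these results. An idempotent must have prescribed fixed point counts at all subgroups. To split a given spectrum $X$, only the subgroups $J$ with $\Phi^JX\not\simeq *$ matter, and there it is enough that each count be zero or a unit. A minimal choice produces \emph{a single orbit} $G/L$ with this property. Inverting its Euler characteristic splits off a summand of $X$. The Euler characteristic is then invertible on that summand, so the double coset formula computes its homotopy. The other summand has fewer nontrivial geometric fixed point spectra, and induction finishes the proof.
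\medskip

For example, let $G=D_{2p}$ with $p$ odd, and let $X$ be $p$-local. The subgroups $e,C_2,C_p,G$ fix $2,0,2,0$ points of $G/C_p$. This orbit splits off the part of $X$ seen by $e$ and $C_p$. The same subgroups fix $p,1,0,0$ points of $G/C_2$. Although $p$ is not a unit, the trivial subgroup no longer matters, so this orbit splits off the part seen by $C_2$. What remains is seen only by $G$.
\medskip

Two ingredients of the proof are classical, and we prove both. The fixed point count in Proposition \ref{choice} is the one behind Theorem \ref{dress}; it is also \cite[Lemma 3.7]{Liu}. Proposition \ref{transfer} is the stable element argument of Cartan and Eilenberg \cite[XII.10]{CE}, in the Mackey functor form familiar from \cite{Dr2}. What we add is the minimal choice and the splitting in Proposition \ref{split}. They make the idempotents, the passage to Weyl groups and the iteration over subgroups unnecessary.
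\bigskip

\paragraph{Structure of the paper:}

Section 2 recalls the formal properties of geometric fixed points and transfers, which are our only input from homotopy theory. Section 3 chooses the orbit and splits the spectrum. Section 4 identifies the homotopy of the summand, carries out the induction and glues the primes together.
\bigskip

\paragraph{Notations:} All $G$-spectra are genuine, and we work in their homotopy category. The letter $\ell$ denotes a prime, and $p$ denotes a prime or $0$. We put $O^0H:=H$. In all cases $O^pH$ is normal in $H$, and the quotient is a $p$-group (trivial if $p=0$). The operation $O^p$ preserves inclusions and commutes with conjugation. Directly from the definition, for $J\subset H$ we have
\begin{equation} \label{op}
O^pH\subset J\iff O^pJ=O^pH\iff |O^pJ|=|O^pH|.
\end{equation}

\section{Universal spaces and geometric fixed points}

The facts in this section are standard, and none of them involves a localization. References are \cite[II.9, V.1, V.2 and V.9]{LMS} and \cite[Section 2.5]{HHR}.

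\subsection{Universal spaces and supports}

Let $\sF$ be a family of subgroups, that is, a set of subgroups closed under subconjugacy. The $J$-fixed points of its universal space $E\sF$ are contractible for $J\in\sF$ and empty for $J\notin\sF$. The cofiber of $E\sF_+\to S^0$ is written $\widetilde{E\sF}$.

For $K\lhd L$, let $\sF_L[K]$ be the family of subgroups of $L$ that do not contain $K$. The geometric fixed points of an $L$-spectrum $X$ form the $L/K$-spectrum
$$\Phi^KX:=(\widetilde{E\sF_L[K]}\wedge X)^K.$$
The functor $\Phi^K$ preserves cofiber sequences, wedges and smash products. On suspension spectra, and on stable maps represented by maps of representation spheres, it is given by taking $K$-fixed points. In particular,
\begin{equation} \label{geo}
\pi_{V^K}^{L/K}(\Phi^KX)\cong\pi_0^L(\widetilde{E\sF_L[K]}\wedge S^{-V}\wedge X).
\end{equation}

\begin{definition}
Write $\phi^JX$ for the underlying nonequivariant spectrum of $\Phi^JX$. The \textbf{support} of a $G$-spectrum $X$ is
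$$\supp X:=\{J\subset G:\phi^JX\not\simeq *\}.$$
\end{definition}

The properties above give
\begin{equation} \label{supports}
\supp(E\sF_+\wedge X)=\supp X\cap\sF,\qquad\supp(\widetilde{E\sF}\wedge X)=\supp X\setminus\sF.
\end{equation}

\begin{lemma} \label{detect}
\cite[Proposition 3.3.10]{Sch} If no subgroup of $H$ lies in $\supp X$, then $\pi_*^H(X)=0$. A map of $G$-spectra is an equivalence if every $\phi^J$ sends it to an equivalence.
\end{lemma}

\paragraph{Proof:} By induction on $|H|$, we have $\pi_*^J(X)=0$ for all proper subgroups $J$ of $H$. These are the isotropy groups of the cells of $E\sF_H[H]$, so $\pi_*^H(E\sF_H[H]_+\wedge X)=0$. Hence $\pi_*^H(X)\cong\pi_*(\phi^HX)=0$. For the second statement, apply the first to the cofiber. $\Box$

\subsection{The Euler characteristic of an orbit}

Embed an orbit $G/L$ in a representation $W$. The Pontryagin--Thom collapse followed by the projection,
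$$S^W\to G/L_+\wedge S^W\to S^W,$$
represents a self-map $\theta_L$ of the sphere spectrum. Smashing with it gives a natural self-map of every $G$-spectrum, also written $\theta_L$.

On $J$-fixed points we obtain the same construction for the finite set $(G/L)^J\subset W^J$. Therefore
\begin{equation} \label{degree}
\theta_L\text{ acts on }\phi^JX\text{ as multiplication by }|(G/L)^J|.
\end{equation}
The collapse map is also the one that defines transfers. Decomposing $G/L$ into $H$-orbits therefore gives
\begin{equation} \label{action}
\theta_L\,x=\sum_{HgL}\tr_{H\cap gLg^{-1}}^H\res_{H\cap gLg^{-1}}^Hx\qquad\text{for }x\in\pi_0^H(X),
\end{equation}
as well as the double coset formula
\begin{equation} \label{mackey}
\res_H^G\tr_L^Gy=\sum_{HgL}\tr_{H\cap gLg^{-1}}^H\,c_g\,\res_{g^{-1}Hg\cap L}^Ly\qquad\text{for }y\in\pi_0^L(X).
\end{equation}

\section{Splitting cofiber sequences}

In this section $X$ is an $\ell$-local $G$-spectrum, meaning that every integer prime to $\ell$ acts on it as an equivalence. For $L\subset G$, let $\sF(L)$ be the family of subgroups that fix a point of $G/L$.

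\subsection{Splitting with one orbit}

\begin{proposition} \label{split}
Put $\sF=\sF(L)$, and suppose that $|(G/L)^J|$ is prime to $\ell$ for every $J\in\supp X\cap\sF$. Then
$$X\simeq(E\sF_+\wedge X)\vee(\widetilde{E\sF}\wedge X),$$
and $\theta_L$ is a self-equivalence of the first summand.
\end{proposition}

\paragraph{Proof:} Let $X[\theta_L^{-1}]$ be the mapping telescope of $\theta_L$ on $X$. We apply $\phi^J$ to the maps
$$E\sF_+\wedge X\longrightarrow X\longrightarrow X[\theta_L^{-1}]$$
and use (\ref{degree}). There are three cases.

\textbf{(1)} If $J\notin\supp X$, all three spectra become trivial.

\textbf{(2)} If $J\notin\sF$, the first spectrum becomes trivial. So does the last, which becomes a telescope of zero maps.

\textbf{(3)} If $J\in\supp X\cap\sF$, both maps become equivalences, the second because $|(G/L)^J|$ is prime to $\ell$.

By Lemma \ref{detect}, the composite is an equivalence. Thus $E\sF_+\wedge X\to X$ has a left inverse, and the cofiber sequence splits. The first summand is equivalent to $X[\theta_L^{-1}]$, on which $\theta_L$ is invertible. $\Box$

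\subsection{Choice of the orbit}

\begin{proposition} \label{choice}
If $\supp X$ is nonempty, then there is a subgroup $L$ such that $\supp X\cap\sF(L)$ is nonempty and each of its members $J$ satisfies:

\textbf{(a)} $O^\ell J$ is conjugate to $O^\ell L$;

\textbf{(b)} $|(G/L)^J|$ is prime to $\ell$.
\end{proposition}

\paragraph{Proof:} Among the groups $O^\ell J$ with $J\in\supp X$, let $K$ be one of least order. Let $L/K$ be a Sylow $\ell$-subgroup of $N_GK/K$. The elements of $L$ of order prime to $\ell$ lie in $K$ and generate it, so $O^\ell L=O^\ell K=K$.

If a subgroup $J$ fixes $gL$, then $g^{-1}Jg\subset L$, and hence
$$g^{-1}(O^\ell J)g\subset K.$$
For $J\in\supp X$ this is an equality, by the minimality of $K$. This proves (a).

Taking $J=K$ in the same inclusion shows that $(G/L)^K=N_GK/L$, a set whose cardinality is prime to $\ell$. For any $J$ with $O^\ell J=K$, the $\ell$-group $J/K$ acts on this set with fixed points $(G/L)^J$. So $|(G/L)^J|$ is prime to $\ell$. Conjugate subgroups fix equally many points, so (b) follows from (a). Finally, some $J\in\supp X$ has $O^\ell J=K$, and we have just shown that such a $J$ fixes a point of $G/L$. $\Box$

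\section{Splitting method}

The rest of the proof has three steps.
\medskip

\textbf{(I)} Express the homotopy of the first summand in Proposition \ref{split} as a limit.
\smallskip

\textbf{(II)} Remove such summands one after another. This computes $\pi_V^G(X)$ when all prime factors of $|G|$ but one are inverted.
\smallskip

\textbf{(III)} Glue these localizations.

\subsection{Homotopy of the first summand}

\begin{proposition} \label{transfer}
Suppose that $\theta_L$ is a self-equivalence of a $G$-spectrum $Y$, and let $\sG$ be any family containing $L$. Then restriction is an isomorphism
$$r:\pi_0^G(Y)\longrightarrow\lim_{H\in\sG}\pi_0^H(Y),$$
where the limit is taken over all restrictions and conjugations.
\end{proposition}

\paragraph{Proof:} For an element $y=(y_H)$ of the limit, put $t(y):=\tr_L^Gy_L$. The case $H=G$ of (\ref{action}) says that $tr=\theta_L$. For $H\in\sG$, the compatibility of the coordinates of $y$ gives
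$$c_g\res_{g^{-1}Hg\cap L}^Ly_L=y_{H\cap gLg^{-1}}=\res_{H\cap gLg^{-1}}^Hy_H.$$
Comparing (\ref{mackey}) with (\ref{action}), we get $\res_H^Gt(y)=\theta_L\,y_H$. So $rt=\theta_L$ as well. Since $\theta_L$ is an automorphism of $\pi_0^G(Y)$ and of the whole diagram, both composites are bijective. Hence so is $r$. $\Box$

\subsection{The diagram at one prime}

Let $\Pi$ be the set of prime factors of $|G|$, and fix $p\in\Pi\cup\{0\}$. Put
$$\Lambda_p:=\Z[\,q^{-1}:q\in\Pi,\ q\neq p\,],$$
so that $\Lambda_0=\Z[1/|G|]$.

\begin{definition} \label{diagram}
The diagram $\cD_p(X)$ consists of:

\textbf{(i)} for each $H\subset G$, the group
$$D_p(H):=\pi_{(V|_H)^{O^pH}}^{H/O^pH}(\Phi^{O^pH}X),$$
which is $\pi_{V|_H}^H(X)$ when $H$ is a $p$-group;

\textbf{(ii)} the restrictions $D_p(H)\to D_p(J)$, for $J\subset H$ with $O^pJ=O^pH$;

\textbf{(iii)} the conjugations $c_g:D_p(H)\to D_p(gHg^{-1})$, for $g\in G$.
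\end{definition}

The following description makes these maps explicit. Write $\nu(H):=|O^pH|$, and let $\sG_n$ be the family of all $J\subset G$ with $\nu(J)<n$. By (\ref{op}), the subgroups of $H$ in $\sG_{\nu(H)}$ are exactly those in $\sF_H[O^pH]$. So (\ref{geo}) becomes
\begin{equation} \label{level}
D_p(H)\cong\pi_0^H(\widetilde{E\sG_n}\wedge S^{-V}\wedge X),\qquad n=\nu(H).
\end{equation}
The diagram thus has one part for each $n$. That part consists of the groups (\ref{level}) with $\nu(H)=n$, and all the restrictions and conjugations among them. Restriction to $H$, followed by $S^0\to\widetilde{E\sG_{\nu(H)}}$, defines the coordinates of a natural map
$$\gamma_X:\pi_V^G(X)\longrightarrow\lim\cD_p(X).$$

\begin{theorem} \label{local}
For every $p\in\Pi\cup\{0\}$, every $G$-spectrum $X$ and every $V$, the map $\gamma_X$ induces an isomorphism
$$\pi_V^G(X)\otimes\Lambda_p\cong\lim\,(\cD_p(X)\otimes\Lambda_p).$$
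\end{theorem}

By (\ref{level}), we may replace $X$ with $S^{-V}\wedge X$ and assume that $V=0$. We begin with the case that will cover the first summand.

\begin{lemma} \label{pure}
Suppose that $\theta_L$ is a self-equivalence of $Y$, and that $\nu(J)=\nu(L)$ for all $J\in\supp Y$. Then $\gamma_Y$ is an isomorphism.
\end{lemma}

\paragraph{Proof:} Put $n=\nu(L)$. We compute the objects of $\cD_p(Y)$ from (\ref{level}), using (\ref{supports}) and Lemma \ref{detect}.

\textbf{(1)} If $\nu(H)>n$, then $\widetilde{E\sG_{\nu(H)}}\wedge Y$ has empty support. So $D_p(H)=0$.

\textbf{(2)} If $\nu(H)<n$, then no subgroup of $H$ lies in $\supp Y$. So $D_p(H)=0$ and $\pi_0^H(Y)=0$.

\textbf{(3)} If $\nu(H)=n$, then $D_p(H)=\pi_0^H(Y)$, because $(E\sG_n)_+\wedge Y$ has empty support.

Hence $\lim\cD_p(Y)$ and $\lim_{H\in\sG_{n+1}}\pi_0^H(Y)$ both consist of the compatible tuples $y_H\in\pi_0^H(Y)$ indexed by the $H$ with $\nu(H)=n$. Under this identification, $\gamma_Y$ is the isomorphism of Proposition \ref{transfer} for the family $\sG_{n+1}$. $\Box$

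\paragraph{Proof of Theorem \ref{local}:} It is enough to check the map after localizing at each prime $\ell$ that is not invertible in $\Lambda_p$. Thus $\ell=p$ or $\ell\nmid|G|$. Localization commutes with homotopy groups and with finite limits, so we must show that $\gamma_X$ is an isomorphism when $X$ is $\ell$-local.

We use induction on the cardinality of $\supp X$. If the support is empty, then $X\simeq *$. Otherwise, choose $L$ as in Proposition \ref{choice}. By part (b) and Proposition \ref{split},
$$X\simeq Y\vee Z,\qquad Y=E\sF(L)_+\wedge X,\qquad Z=\widetilde{E\sF(L)}\wedge X,$$
and $\theta_L$ is a self-equivalence of $Y$. The source and target of $\gamma$ are additive functors, so $\gamma_X=\gamma_Y\oplus\gamma_Z$.

By (\ref{supports}), the $\ell$-local spectrum $Z$ has smaller support than $X$. So $\gamma_Z$ is an isomorphism.

Now let $J\in\supp Y=\supp X\cap\sF(L)$. If $\ell=p$, part (a) says that $O^pJ$ is conjugate to $O^pL$. If $\ell\nmid|G|$, it says that $J$ is conjugate to $L$. In both cases $\nu(J)=\nu(L)$, so $\gamma_Y$ is an isomorphism by Lemma \ref{pure}. $\Box$
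\bigskip

\begin{remark}
For $p\in\Pi$ this gives \cite[Theorem 4.6]{Liu}, whose diagram is presented slightly differently.

First, Liu omits the subgroups $H$ with $O^pG\subset H\subsetneq G$. This does not change the limit, since their coordinates are the restrictions of the coordinate at $G$.

Second, he lists only the conjugations by Weyl groups. Conjugate subgroups must then be identified, as they are in his examples; otherwise $D_p(C_2)$ would be counted $p$ times for $G=D_{2p}$. Making this identification amounts to passing to a skeleton of $\cD_p(X)$, which has the same limit.
\end{remark}

\subsection{Gluing the primes}

For $p\in\Pi$ and $H\subset G$, the inclusion of families $\sF_H[O^pH]\subset\sF_H[H]$ gives an $H$-map
$$\widetilde{E\sF_H[O^pH]}\to\widetilde{E\sF_H[H]}$$
under $S^0$. On $H$-spectra, it induces the localization that kills all cells with proper isotropy. Applying it in (\ref{geo}) and inverting $p$ gives the localization map
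$$\lambda_{p,H}:D_p(H)\otimes\Lambda_p\longrightarrow D_0(H)\otimes\Lambda_0=\pi_{V^H}(\phi^HX)[1/|G|].$$
It commutes with the maps from $\pi_V^G(X)$ to both sides.

\begin{theorem} \label{integral}
Let $\cD(X)$ be the union of the diagrams $\cD_p(X)\otimes\Lambda_p$ for $p\in\Pi\cup\{0\}$, together with the arrows $\lambda_{p,H}$. Then the natural map $\pi_V^G(X)\to\lim\cD(X)$ is an isomorphism.
\end{theorem}

\paragraph{Proof:} Put $A=\pi_V^G(X)$. By Theorem \ref{local}, an element of $\lim\cD(X)$ is a tuple of elements $x_p\in A\otimes\Lambda_p$, subject to the conditions imposed by the arrows $\lambda_{p,H}$. For a fixed $p\in\Pi$, these say that $x_p$ and $x_0$ have the same image in every $D_0(H)\otimes\Lambda_0$. By the case $p=0$ of Theorem \ref{local}, this means that $x_p$ maps to $x_0$. So $\lim\cD(X)$ is the limit of the diagram
$$A\otimes\Lambda_p\longrightarrow A\otimes\Lambda_0,\qquad p\in\Pi.$$

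We check that the map from $A$ to this limit is an isomorphism by localizing at each prime $\ell$. If $\ell\notin\Pi$, every arrow becomes the identity of $A_{(\ell)}$. If $\ell\in\Pi$, the arrows with $p\neq\ell$ become the identity of $A\otimes\Q$, and the remaining arrow has source $A_{(\ell)}$. In both cases the limit becomes $A_{(\ell)}$. $\Box$

\paragraph{Proof of Theorem \ref{main}:} Take the diagram $\cD(X)$. The acting group of each object is $H/O^pH$, which has prime power order. When $O^pH$ is trivial, the object is a localization of $\pi_{V|_H}^H(X)$, and $H$ is proper because $|G|$ is not a prime power. The arrows are restrictions, conjugations and the localizations $\lambda_{p,H}$. $\Box$
\bigskip

\begin{remark}
If $X$ is a ring spectrum, then so is each $\widetilde{E\sF}\wedge X$, and all the maps above are multiplicative. As $V$ varies, Theorems \ref{local} and \ref{integral} therefore give isomorphisms of $RO(G)$-graded rings.
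\end{remark}

\subsection{An example}

We return to $G=D_{2p}$ with $p$ odd, and write $V$ also for its restrictions. The operation $O^p$ sends $e,C_2,C_p,G$ to $e,C_2,e,G$, so Theorem \ref{local} gives
$$\pi_V^G(X)[1/2]\cong\left(\pi_V^{C_p}(X)^{G/C_p}\oplus\pi_{V^{C_2}}(\phi^{C_2}X)\oplus\pi_{V^G}(\phi^GX)\right)[1/2].$$
The operation $O^2$ sends the same subgroups to $e,e,C_p,C_p$, so
$$\pi_V^G(X)[1/p]\cong\left(\{x\in\pi_V^{C_2}(X):\res_e^{C_2}x\text{ is fixed by }G\}\oplus\pi_{V^{C_p}}^{G/C_p}(\Phi^{C_p}X)\right)[1/p].$$
These are the dihedral formulas of \cite[Section 4.5]{Liu}.

\end{document}
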